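\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PL}{\mathbb P\operatorname{L}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rat}{\mathcal R}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}

\title[Ptolemaic negative type and $q(n)$ for all $n$]
{The sharp Ptolemaic negative-type exponent and the value of $q(n)$ for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

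\begin{document}

\begin{abstract}
Baker, Huh, Kummer, and Lorscheid conjectured that the
triangular-hyperfield threshold of the uniform matroid $U_{2,n}$ is
\[
 q(n)=2\log_2\frac{n}{n-2}\quad(n\text{ even}),
 \qquad
 q(n)=\log_2\frac{n+1}{n-3}\quad(n\text{ odd}).
\]
This was known for $4\le n\le7$. We prove it for every $n\ge7$, which
completes the proof of the conjecture. In metric terms, we find the largest
exponent at which all $m$-point Ptolemaic metrics have negative type. For
$m\ge7$ the only extremal metrics come from complete split graphs. The
proof places an extremal weighted configuration on a sphere and averages
Ptolemy's inequality against a diagonal scaling of the matrix of
reciprocal distances. A separate matching argument finds the corresponding
exponent for arbitrary metrics, as conjectured by Deza and Maehara.
\end{abstract}

\maketitle

\section{Introduction}

Baker, Huh, Kummer, and Lorscheid \cite{BHKL} compare the weak
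representations of a matroid $M$ over the triangular hyperfields $\T_q$
with the Lorentzian polynomials supported on $M$, by means of the threshold
\[
 q(M)=\sup\{q>0:\Gr_M^{\mathrm w}(\T_q)\subseteq\PL_M\}.
\]
Put $q(n)=q(U_{2,n})$ and
\begin{equation}\label{eq:qstar}
 q_*(n)=
 \begin{cases}
  2\log_2\dfrac{n}{n-2},&n\text{ even},\\[3mm]
  \log_2\dfrac{n+1}{n-3},&n\text{ odd}.
 \end{cases}
\end{equation}
For $n\ge4$ they obtain the bounds
\begin{equation}\label{eq:known}
 \log_2\frac{n-1}{n-2}\le q(n)\le q_*(n),
\end{equation}
whose ratio tends to $4$. Their Conjecture~6.4 asserts that
$q(n)=q_*(n)$, and they verify it for $n=4,5$. Ercan \cite{Ercan} settled
$n=6,7$ and reduced each of the cases $n=8,9$ to a single sign pattern.

The question has a metric form. A finite metric space $(V,d)$ has
\emph{$q$-negative type} if
\begin{equation}\label{eq:negative-type}
 \sum_{v,v'\in V}z_vz_{v'}d(v,v')^q\le0
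 \qquad\text{for all $z\in\R^V$ with }\sum_vz_v=0,
\end{equation}
and \emph{strict} $q$-negative type if, in addition, equality forces
$z=0$. By Schoenberg's theorem \cite{Schoenberg},
\eqref{eq:negative-type} says that $(V,d^{q/2})$ embeds isometrically in a
Euclidean space. Call $d$ \emph{Ptolemaic} when any four points satisfy
\begin{equation}\label{eq:ptolemy}
 d(x,x')d(y,y')\le d(x,y)d(x',y')+d(x,y')d(x',y).
\end{equation}
Let $P(m)$ be the supremum of the exponents $q$ for which all $m$-point
Ptolemaic metrics have $q$-negative type. Then
\begin{equation}\label{eq:correspondence}
 q(n)=P(n-1)
\end{equation}
by \cite[Proposition~7.5]{BHKL}. As in \cite{Ercan}, we write $\CS(p,r)$
for the path metric of the complete split graph $K_p\vee\overline{K_r}$.
In this metric the $r$ independent vertices are at mutual distance $2$, and
all other nonzero distances are $1$.

We settle all remaining cases of the conjecture and identify the extremal
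metrics.

\begin{theorem}\label{thm:main}
For every $n\ge7$,
\[
 q(n)=P(n-1)=q_*(n).
\]
Together with the cases $n=4,5$ from \cite{BHKL} and $n=6$ from
\cite{Ercan}, this proves Conjecture~6.4 of \cite{BHKL} for all $n\ge4$.

Moreover, a Ptolemaic metric on $m\ge7$ points fails to have strict
$P(m)$-negative type if and only if it is a rescaled copy of $\CS(p,r)$
with $p+r=m$ and $0\le r-p\le2$.
\end{theorem}

The first new values are $q(8)=2\log_2\frac43$ and $q(9)=\log_2\frac53$.
We also find the sharp exponent for every sign pattern of $z$ not treated
in \cite{Ercan}; see Corollary~\ref{cor:patterns}.

Our second result drops the Ptolemy hypothesis. Let $B(m)$ be the supremum
of the exponents $q$ for which all $m$-point metrics have $q$-negative
type. Blumenthal \cite{Blumenthal} showed that $B(4)=1$. Deza and Maehara
\cite{DM} proved that $B(m)\ge1.44/m$ and $B(6)=\log_2\frac32$, and
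conjectured that complete bipartite graphs are extremal for every $m$. We
are not aware of an earlier proof of that conjecture.

\begin{theorem}\label{thm:DM}
For every $m\ge4$,
\[
 B(m)=-\log_2\left(1-\frac1{2\lfloor m/2\rfloor}
 -\frac1{2\lceil m/2\rceil}\right).
\]
\end{theorem}

Theorem~\ref{thm:main} follows from a multiplicative form of the
negative-type inequality, Theorem~\ref{thm:product}. At a pair of extremal
weights, the second-order conditions place the points on a sphere, with
both weighted barycenters at the origin. Every coupling of the two
resulting probability vectors then satisfies a trace inequality. We choose
the coupling that is a diagonal scaling of the reciprocal distances. This
choice raises the exponent in Ptolemy's inequality from $q$ to $q+1$, where
the two-summand estimate of \cite{Ercan} applies. What remains is a
weighted count of four-cycles.

The argument needs $q\le1$, which is exactly the range $n\ge7$. It does not
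reprove the three smaller cases. No step relies on a computer calculation.

\section{Ptolemaic kernels and two elementary inequalities}

It is convenient to discard the triangle inequality.

\begin{definition}
A \emph{kernel} on a finite set $V$ is a symmetric function
$d\colon V\times V\to\R$ that is zero on the diagonal and positive off it.
A kernel satisfying \eqref{eq:ptolemy} is \emph{Ptolemaic}.
\end{definition}

We often write $d_{vv'}$ for $d(v,v')$. Inequality \eqref{eq:ptolemy} is
automatic when two of the four points coincide. For a kernel $d$, an
exponent $q>0$, and $\mu,\nu\in\R^V$, put
\[
 \Q(\mu,\nu)=\sum_{v,v'\in V}\mu_v\nu_{v'}d_{vv'}^q.
\]
Vectors indexed by a subset of $V$ are extended by zero, and $\one_v$ is
the indicator vector of $v$.

The first inequality is \cite[Lemma~2.1]{Ercan}. We give a different proof.

\begin{lemma}[Two-summand estimate]\label{lem:two-summand}
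For $1<\alpha\le2$ and $S,T>0$,
\[
 (S+T)^\alpha-S^\alpha-T^\alpha\le(2^\alpha-2)(ST)^{\alpha/2}.
\]
When $\alpha<2$, equality forces $S=T$.
\end{lemma}

\begin{proof}
For $\alpha=2$ this is an identity. For $1<\alpha<2$, a change of variables
gives a constant $C_\alpha>0$ with
$S^\alpha=C_\alpha\int_0^\infty(e^{-\lambda S}-1+\lambda S)
\lambda^{-\alpha-1}\,d\lambda$. Hence
\[
 (S+T)^\alpha-S^\alpha-T^\alpha
 =C_\alpha\int_0^\infty(1-e^{-\lambda S})(1-e^{-\lambda T})
 \lambda^{-\alpha-1}\,d\lambda.
\]
For $T=S$ both sides equal $(2^\alpha-2)S^\alpha$, so the claim is the
Cauchy--Schwarz inequality. In the case of equality, $1-e^{-\lambda S}$ and
$1-e^{-\lambda T}$ are proportional as functions of $\lambda$. Both tend to
$1$ at infinity, so they coincide and $S=T$.
\end{proof}

Let $X$ and $Y$ be nonempty finite sets. A sum without indices will always
run over all $(x,x',y,y')\in X^2\times Y^2$. On this set, let $\chi$ be the
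indicator of the condition that $x\ne x'$ and $y\ne y'$.

\begin{lemma}[Nondegenerate four-cycles]\label{lem:cycles}
If $|X|=a$ and $|Y|=b$, then every real $X\times Y$ matrix $c$ satisfies
\[
 \sum\chi\,c_{xy}c_{xy'}c_{x'y}c_{x'y'}
 \le\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr)
 \sum c_{xy}c_{xy'}c_{x'y}c_{x'y'}.
\]
\end{lemma}

\begin{proof}
For $f\in\R^X$, the Cauchy--Schwarz inequality gives
\[
 \sum_{x\ne x'}f_xf_{x'}\le\Bigl(1-\frac1a\Bigr)\sum_{x,x'}f_xf_{x'}.
\]
For each pair $y\ne y'$, apply this to $f_x=c_{xy}c_{xy'}$. That removes
the condition $x\ne x'$ and produces the factor $1-1/a$. Then, for each pair
$x,x'$, apply the same inequality on $Y$ to the vector
$(c_{xy}c_{x'y})_{y\in Y}$.
\end{proof}

\section{Extremal weights and a spherical normal form}

Let $d$ be a kernel on a disjoint union $X\sqcup Y$, and let $q>0$. For
nonzero nonnegative vectors $\mu\in\R^X$ and $\nu\in\R^Y$, set
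\[
 \Rat(\mu,\nu)=\frac{\Q(\mu,\mu)\,\Q(\nu,\nu)}{\Q(\mu,\nu)^2}.
\]
The denominator is positive because $X$ and $Y$ are disjoint. The ratio is
continuous and is unchanged by scaling either vector, so it attains a
maximum.

\begin{proposition}[Spherical normal form]\label{prop:normal}
Suppose that $\Rat$ attains its maximum $R>0$ at a pair $(\mu,\nu)$ with
all entries positive. Then there are a kernel $\delta$ on $X\sqcup Y$,
positive probability vectors $(w_x)_{x\in X}$ and $(w_y)_{y\in Y}$, and
vectors $u_v$ in a Euclidean space with the following properties.
\begin{enumerate}
\item For all $v,v'\in X\sqcup Y$, one has
$\delta_{vv'}^q=1-\langle u_v,u_{v'}\rangle$.
\item One has $\sum_{x\in X}w_xu_x=\sum_{y\in Y}w_yu_y=0$.
\item For all $x,x'\in X$ and $y,y'\in Y$, the triples
\begin{gather*}
 \bigl(R^{1/q}\delta_{xx'}\delta_{yy'},\
 \delta_{xy}\delta_{x'y'},\ \delta_{xy'}\delta_{x'y}\bigr),\\
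 \bigl(d_{xx'}d_{yy'},\ d_{xy}d_{x'y'},\ d_{xy'}d_{x'y}\bigr)
\end{gather*}
are positive multiples of each other.
\end{enumerate}
\end{proposition}

\begin{proof}
Define three matrices, each with entries summing to one, by
\[
 A_{xx'}=\frac{\mu_x\mu_{x'}d_{xx'}^q}{\Q(\mu,\mu)},
 \qquad
 L_{xy}=\frac{\mu_x\nu_yd_{xy}^q}{\Q(\mu,\nu)},
 \qquad
 C_{yy'}=\frac{\nu_y\nu_{y'}d_{yy'}^q}{\Q(\nu,\nu)}.
\]
Multiply $\mu$ and $\nu$ entrywise by positive vectors $f$ and $g$.
Maximality gives
\begin{equation}\label{eq:maximality}
 (f\tp Af)(g\tp Cg)\le(f\tp Lg)^2,
\end{equation}
with equality when $f$ and $g$ are the all-ones vectors. The gradients of
the two sides agree at that point, so
\[
 A\one=L\one=:w_X,
 \qquad
 C\one=L\tp\one=:w_Y.
\]
These are positive probability vectors.

Now take $\xi\perp w_X$ and $\eta\perp w_Y$, and substitute
$f=\one+\tau\xi$ and $g=\one-\tau\eta$ in \eqref{eq:maximality}. For small
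$\tau$ we get
\[
 (1+\tau^2\xi\tp A\xi)(1+\tau^2\eta\tp C\eta)
 \le(1-\tau^2\xi\tp L\eta)^2,
\]
and therefore
\begin{equation}\label{eq:second-order}
 \xi\tp A\xi+2\xi\tp L\eta+\eta\tp C\eta\le0.
\end{equation}
Put
\[
 H=\begin{pmatrix}A&L\\L\tp&C\end{pmatrix},
 \qquad
 w=\begin{pmatrix}w_X\\w_Y\end{pmatrix},
 \qquad
 G=ww\tp-H.
\]
The symmetric matrix $G$ annihilates the indicator vectors $\one_X$ and
$\one_Y$. By \eqref{eq:second-order}, its quadratic form is nonnegative on
$w_X^\perp\oplus w_Y^\perp$, which is a complement to their span. Thus $G$
is positive semidefinite, and we may choose vectors $u_v$ with
$G_{vv'}=w_vw_{v'}\langle u_v,u_{v'}\rangle$. The equations
$\one_X\tp G\one_X=\one_Y\tp G\one_Y=0$ give~(2).

Define $\delta$ by $\delta_{vv'}^q=H_{vv'}/(w_vw_{v'})$. This is a kernel,
and it satisfies~(1). The $q$th power of each entry of the first triple
in~(3) is
\[
 \frac{\mu_x\mu_{x'}\nu_y\nu_{y'}}{w_xw_{x'}w_yw_{y'}\,\Q(\mu,\nu)^2}
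\]
times the $q$th power of the corresponding entry of the second.
\end{proof}

A \emph{coupling} is a nonnegative $X\times Y$ matrix with row sums $w_x$
and column sums $w_y$.

\begin{lemma}[Trace inequality]\label{lem:trace}
In the setting of Proposition~\ref{prop:normal}, every coupling $\pi$
satisfies
\[
 \sum\pi_{xy}\pi_{x'y'}(\delta_{xx'}\delta_{yy'})^q
 \ge\sum\pi_{xy}\pi_{x'y'}(\delta_{xy'}\delta_{x'y})^q.
\]
\end{lemma}

\begin{proof}
Let $M=\sum_{x,y}\pi_{xy}u_xu_y\tp$, and expand both sides using~(1). The
terms containing exactly one inner product vanish by~(2). The left side is
then $1+\tr(MM\tp)$ and the right side is $1+\tr(M^2)$. Their difference is
half the sum of the squared entries of $M-M\tp$.
\end{proof}

\section{Matrix scaling and the product inequality}

We use Sinkhorn's theorem \cite{Sinkhorn}: if $(k_{xy})$ is a matrix with
positive entries and $(w_x)$, $(w_y)$ are positive probability vectors,
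then there are positive numbers $s_x,t_y$ such that $(s_xk_{xy}t_y)$ has
row sums $w_x$ and column sums $w_y$.

\begin{theorem}[Product inequality]\label{thm:product}
Let $0<q\le1$, and let $d$ be a Ptolemaic kernel on $X\sqcup Y$, where
$|X|=a\ge1$ and $|Y|=b\ge1$. Let $R$ be the maximum of $\Rat$. If $R\ge1$,
then
\begin{equation}\label{eq:product}
 \boxed{R\le2^q\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac1b\Bigr).}
\end{equation}
If, in addition, $q<1$ and \eqref{eq:product} is an equality, then
\begin{equation}\label{eq:rigidity}
 d_{xx'}d_{yy'}=2d_{xy}d_{x'y'}
\end{equation}
for all distinct $x,x'\in X$ and all distinct $y,y'\in Y$.
\end{theorem}

\begin{proof}
Write $\Lambda$ for the right side of \eqref{eq:product}. Assume first that
the maximum is attained at a pair with all entries positive, and take
$\delta$ and $w$ from Proposition~\ref{prop:normal}. By Sinkhorn's theorem
there is a coupling of the form
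\[
 \pi_{xy}=\frac{s_xt_y}{\delta_{xy}},\qquad s_x,t_y>0.
\]
To each quadruple $(x,x',y,y')$ attach the positive numbers
\[
 S=\delta_{xy}\delta_{x'y'},
 \qquad
 T=\delta_{xy'}\delta_{x'y},
 \qquad
 \omega=s_xs_{x'}t_yt_{y'}.
\]
Then $\pi_{xy}\pi_{x'y'}=\omega/S$. Exchanging $y$ and $y'$ exchanges $S$
and $T$ and fixes $\omega$ and $\chi$. Consider the three sums
\[
 E=\sum\frac{\omega}{S}(\delta_{xx'}\delta_{yy'})^q,
 \qquad
 F=\sum\frac{\omega}{S}\,T^q,
 \qquad
 Z=\sum\omega\,(ST)^{(q-1)/2}.
\]
Averaging over the exchange gives
\begin{equation}\label{eq:F}
 F=\sum\omega\,\frac{S^{q+1}+T^{q+1}}{2ST}.
\end{equation}
Lemma~\ref{lem:trace} and the arithmetic--geometric mean inequality now
show that
\begin{equation}\label{eq:EFZ}
 E\ge F\ge Z>0.
\end{equation}

By Ptolemy's inequality and Proposition~\ref{prop:normal}(3),
\begin{equation}\label{eq:scaled-ptolemy}
 R\,(\delta_{xx'}\delta_{yy'})^q\le\chi\,(S+T)^q;
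\end{equation}
here both sides vanish when $\chi=0$. Multiply by $\omega/S$, sum, and
average over the exchange again. Since $1/S+1/T=(S+T)/(ST)$, subtracting
\eqref{eq:F} yields
\begin{equation}\label{eq:key}
 RE-F\le\sum\omega\,
 \frac{\chi\,(S+T)^{q+1}-S^{q+1}-T^{q+1}}{2ST}.
\end{equation}
If $\chi=1$, the numerator is at most $(2^{q+1}-2)(ST)^{(q+1)/2}$, by
Lemma~\ref{lem:two-summand} with $\alpha=q+1$. If $\chi=0$, then $S=T$ and
the numerator equals $-2(ST)^{(q+1)/2}$. Hence
\[
 RE-F\le\sum(2^q\chi-1)\,\omega\,(ST)^{(q-1)/2}.
\]
The weight in this sum factors along a four-cycle:
\[
 \omega\,(ST)^{(q-1)/2}=c_{xy}c_{xy'}c_{x'y}c_{x'y'},
 \qquad
 c_{xy}=\bigl(s_xt_y\delta_{xy}^{q-1}\bigr)^{1/2}.
\]
Lemma~\ref{lem:cycles} therefore bounds the sum by $(\Lambda-1)Z$. Using
$R\ge1$ and \eqref{eq:EFZ}, we conclude that
\begin{equation}\label{eq:chain}
 (R-1)Z\le(R-1)F\le RE-F\le(\Lambda-1)Z.
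\end{equation}
Thus $R\le\Lambda$.

If $R=\Lambda$, then \eqref{eq:chain} is a chain of equalities. All weights
are positive, so \eqref{eq:scaled-ptolemy} and the two-summand estimate are
equalities at every quadruple with $\chi=1$. For $q<1$ this gives $S=T$ and
$R^{1/q}\delta_{xx'}\delta_{yy'}=2S$. By
Proposition~\ref{prop:normal}(3), this is \eqref{eq:rigidity}.

Finally, suppose that a maximizing pair has a zero entry. Its supports have
sizes $a_0\le a$ and $b_0\le b$, at least one inequality being strict, and
$a_0,b_0\ge2$ because $R>0$. The case already proved, applied to the
supports, gives $R\le2^q(1-1/a_0)(1-1/b_0)<\Lambda$.
\end{proof}

\section{Sign patterns and complete split metrics}

A vector has \emph{sign pattern} $p+r$ when exactly $p$ of its entries are
positive and exactly $r$ are negative. For $p\ge1$ and $r\ge2$, define
$q_{p,r}$ by
\begin{equation}\label{eq:qpr}
 2^{-q_{p,r}}=\Bigl(1-\frac1{p+1}\Bigr)\Bigl(1-\frac1r\Bigr).
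\end{equation}

We recall the examples used in \cite{Ercan}. The metric $\CS(p,r)$ is
Ptolemaic. Indeed, for four distinct independent vertices the three
products in \eqref{eq:ptolemy} are equal, and for any other four distinct
vertices each product is $1$ or $2$. Let $z$ equal $1/p$ on the clique and
$-1/r$ on the independent set. Then
\begin{equation}\label{eq:split}
 \Q(z,z)=2^q\,\frac{r-1}{r}-\frac{p+1}{p},
\end{equation}
which is zero for $q=q_{p,r}$ and positive for $q>q_{p,r}$.

To pass from Theorem~\ref{thm:product} to negative type, we adjoin a point
at infinity. This reverses the diagonal normalization behind
\eqref{eq:correspondence} in \cite{BHKL}.

\begin{proposition}[Obstructions to strict negative type]\label{prop:obstruction}
Let $0<q\le1$, let $(V,d)$ be a finite Ptolemaic metric space, and let
$z\ne0$ be a zero-sum vector with $\Q(z,z)\ge0$. Then one of $z,-z$ has a
sign pattern $p+r$ for which the following hold.
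\begin{enumerate}
\item One has $r\ge2$ and $q\ge q_{p,r}$.
\item If $q=q_{p,r}$, then $\Q(z,z)=0$.
\item If $q=q_{p,r}<1$, then the support of $z$ is a rescaled copy of
$\CS(p,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling, $z=\mu-\nu$, where $\mu$ and $\nu$ are probability vectors
with disjoint supports $X_0$ and $Y$. Changing the sign of $z$ if
necessary, assume that $\Q(\nu,\nu)\ge\Q(\mu,\mu)$. Put $p=|X_0|$,
$r=|Y|$, and
\[
 \tau=\Q(\nu,\nu)-\Q(\mu,\nu)\ge\tfrac12\Q(z,z)\ge0.
\]
In particular, $\Q(\nu,\nu)\ge\Q(\mu,\nu)>0$, so $r\ge2$.

Adjoin a point $\infty$ with $d(\infty,v)=1$ for all $v\in V$. The
instances of \eqref{eq:ptolemy} involving $\infty$ and three points of $V$
are triangle inequalities, so the extension is a Ptolemaic kernel. Put
$X=X_0\cup\{\infty\}$ and $\tilde\mu=\mu+\tau\one_\infty$. Then
\begin{align*}
 \Q(\tilde\mu,\nu)&=\Q(\mu,\nu)+\tau=\Q(\nu,\nu),\\
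 \Q(\tilde\mu,\tilde\mu)&=\Q(\mu,\mu)+2\tau=\Q(\nu,\nu)+\Q(z,z).
\end{align*}
Theorem~\ref{thm:product}, with $a=p+1$ and $b=r$, gives
\[
 1\le1+\frac{\Q(z,z)}{\Q(\nu,\nu)}=\Rat(\tilde\mu,\nu)
 \le R\le2^{q-q_{p,r}}.
\]
This proves (1) and (2).

If $q=q_{p,r}<1$, then \eqref{eq:rigidity} holds. Taking $x'=\infty$ gives
$d_{yy'}=2d_{xy}$ for all $x\in X_0$ and distinct $y,y'\in Y$. The left
side is independent of $x$ and symmetric in $y,y'$. Hence all distances
between $X_0$ and $Y$ have a common value $\ell$, and distinct points of
$Y$ are at distance $2\ell$. For distinct $x,x'\in X_0$,
\eqref{eq:rigidity} now reads $d_{xx'}=\ell$.
\end{proof}

\begin{corollary}[Sharp exponent for each sign pattern]\label{cor:patterns}
Let $2\le p\le r$ with $p+r\ge6$, and let $q>0$. The inequality
\eqref{eq:negative-type} holds for all vectors of sign pattern $p+r$ in all
Ptolemaic metrics if and only if
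\[
 q\le q_{p,r}=\log_2\frac{(p+1)r}{p(r-1)}.
\]
\end{corollary}

\begin{proof}
The hypotheses give $(p-1)(r-2)\ge2$, which is equivalent to
$q_{p,r}\le1$. Also $q_{p,r}\le q_{r,p}$, because $p\le r$. For
$q\le q_{p,r}$, parts (1) and (2) of Proposition~\ref{prop:obstruction}
therefore rule out $\Q(z,z)>0$. The converse follows from
\eqref{eq:split}.
\end{proof}

For the remaining patterns $1+r$, $2+2$, and $2+3$, the same sharp exponent
$q_{p,r}$ was obtained in \cite[Theorem~3.1 and Corollary~5.4]{Ercan}.

\section{The \texorpdfstring{$m$}{m}-point theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge7$ and $m=n-1$. For integers $a,b\ge2$, the product
$(1-1/a)(1-1/b)$ is strictly increasing in each variable. When $a+b=n$ it
equals $1-(n-1)/(ab)$. Subject to $a+b\le n$, it is therefore largest
exactly when $\{a,b\}=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and by
\eqref{eq:qstar} its value there is $2^{-q_*(n)}$. Taking $a=p+1$ and $b=r$
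in \eqref{eq:qpr}, we obtain
\begin{equation}\label{eq:optimize}
 q_{p,r}\ge q_*(n)\qquad(p\ge1,\ r\ge2,\ p+r\le m),
\end{equation}
with equality if and only if
\begin{equation}\label{eq:balanced}
 p+r=m,\qquad0\le r-p\le2.
\end{equation}

Set $q=q_*(n)$. Then $q\le1$, with strict inequality for $n\ge8$. Let $d$
be an $m$-point Ptolemaic metric, and suppose that a nonzero zero-sum
vector $z$ satisfies $\Q(z,z)\ge0$.
Proposition~\ref{prop:obstruction}(1) and \eqref{eq:optimize} give
$q\ge q_{p,r}\ge q$. Thus \eqref{eq:balanced} holds, and $\Q(z,z)=0$ by
part~(2). This shows that $d$ has $q$-negative type. If $m\ge7$ and such a
vector $z$ exists, then $z$ has full support and part~(3) shows that $d$ is
a rescaled copy of $\CS(p,r)$.

Conversely, let $(p,r)$ satisfy \eqref{eq:balanced}. By \eqref{eq:split},
$\CS(p,r)$ does not have strict $q$-negative type, and it does not have
negative type at any larger exponent. With \eqref{eq:correspondence}, we
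conclude that
\[
 \boxed{q(n)=P(n-1)=q_*(n).}\qedhere
\]
\end{proof}

\section{Arbitrary metrics}

This section is independent of the product inequality. We compare an
arbitrary metric with the path metric of a complete bipartite graph. The
negative-type exponent of the latter is known; see \cite{DM,Sanchez}.

\begin{theorem}[Bipartite comparison]\label{thm:bipartite}
Let $0<q\le1$, and let $p,r\ge1$ satisfy
\begin{equation}\label{eq:bipartite}
 2^q\Bigl(2-\frac1p-\frac1r\Bigr)\le2.
\end{equation}
Then, in every metric space, each zero-sum vector $z$ of sign pattern $p+r$
satisfies $\Q(z,z)\le0$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the positive and negative supports of $z$. Let $d_0$ be
the metric on $X\sqcup Y$ equal to $1$ between the two parts and to $2$
between distinct points of the same part, and let $\Q_0$ be its bilinear
form. If $\mu\in\R^X$ and $\nu\in\R^Y$ both have total mass $\sigma$, then
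the Cauchy--Schwarz inequality and \eqref{eq:bipartite} give
\begin{equation}\label{eq:Q0}
 \begin{aligned}
 \Q_0(\mu-\nu,\mu-\nu)
 &=2^q\Bigl(2\sigma^2-\sum_x\mu_x^2-\sum_y\nu_y^2\Bigr)-2\sigma^2\\
 &\le\sigma^2\Bigl(2^q\Bigl(2-\frac1p-\frac1r\Bigr)-2\Bigr)\le0.
 \end{aligned}
\end{equation}

Give each point $v$ the mass $|z_v|$, and match these masses greedily. At
step $k$, choose a closest pair $(x_k,y_k)\in X\times Y$ among the points
that still carry mass. Let $\pi_k$ be the smaller of their two masses, and
remove $\pi_k$ from both. Each step exhausts a point, so after finitely
many steps we have
\[
 z=\sum_{k=1}^N\pi_ke_k,\qquad e_k=\one_{x_k}-\one_{y_k}.
\]
The numbers $\ell_k=d(x_k,y_k)^q$ are nondecreasing in $k$. Put $\ell_0=0$.

We claim that, for $k\le l$,
\begin{equation}\label{eq:greedy}
 d(x_k,x_l)^q-d(y_k,x_l)^q\le\ell_k\bigl(d_0(x_k,x_l)^q-1\bigr).
\end{equation}
If $x_k=x_l$, both sides equal $-\ell_k$. Otherwise put $s=d(x_k,y_k)$ and
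$t=d(y_k,x_l)$. The point $x_l$ still carried mass at step $k$, so
$t\ge s$. Since $q\le1$, the function $t\mapsto(s+t)^q-t^q$ is
nonincreasing. By the triangle inequality, the left side of
\eqref{eq:greedy} is at most $(s+t)^q-t^q\le(2^q-1)s^q$, as claimed.

The same estimate holds with the letters $x$ and $y$ exchanged. Adding the
two and using symmetry of the forms, we get
\[
 \Q(e_k,e_l)\le\ell_{\min\{k,l\}}\,\Q_0(e_k,e_l)
 \qquad\text{for all }k,l.
\]
Write $z^{(j)}=\sum_{k\ge j}\pi_ke_k$. Then
\[
 \Q(z,z)\le\sum_{k,l}\pi_k\pi_l\,\ell_{\min\{k,l\}}\,\Q_0(e_k,e_l)
 =\sum_{j=1}^N(\ell_j-\ell_{j-1})\,\Q_0(z^{(j)},z^{(j)}).
\]
Every term of the last sum is nonpositive by \eqref{eq:Q0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DM}]
Let $q$ be the claimed value of $B(m)$. Since $m\ge4$, we have $q\le1$.
Subject to $p+r\le m$, the sum $1/p+1/r$ is smallest at
$p=\lfloor m/2\rfloor$, $r=\lceil m/2\rceil$, where \eqref{eq:bipartite} is
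an equality. Theorem~\ref{thm:bipartite} thus covers every sign pattern on
$m$ points. For these values of $p$ and $r$, uniform probability vectors on
the two parts of $K_{p,r}$ give the quadratic form the value
$2^{q'}(2-1/p-1/r)-2$ at exponent $q'$. This is positive whenever $q'>q$.
\end{proof}

\section{Further remarks}

The values $q(n)$ determine the thresholds of uniform matroids of higher
rank. The lower bound below is the reduction to rank two used in
\cite{BHKL}. The upper bound adapts the lexicographic extension of oriented
matroid theory.

\begin{corollary}[Uniform matroids]\label{cor:uniform}
For $2\le r\le n-2$, one has $q(U_{r,n})=q_*(n-r+2)$.
\end{corollary}

\begin{proof}
We write unions by juxtaposition. Call a positive function $\rho$ on the
$r$-subsets of a finite set \emph{admissible} if, for every $(r-2)$-subset
$I$, the formula $\rho_I(x,y)=\rho(Ixy)$ for $x\ne y$ defines a Ptolemaic
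kernel on the complement of $I$. The weak $\T_q$-representations of
$U_{r,n}$ are the functions $\rho^q$ with $\rho$ admissible. By
\cite[Theorem~2.25]{BH}, the associated polynomial is Lorentzian exactly
when each matrix $(\rho_I(x,y)^q)$ has at most one positive eigenvalue.
Hence $q(U_{r,n})\ge q(n-r+2)$, and equality follows once we show that
every Ptolemaic kernel on $n-r+2$ points occurs as some $\rho_I$.

Passing to complementary subsets preserves admissibility. We may therefore
pass to complements, add $r-2$ elements one at a time, and pass to
complements again. So it suffices to extend an admissible function $\rho$
on the $s$-subsets of $[N]$, where $2\le s\le N-2$, by one new element $e$.
For $|J|=s-1$ and a small $\varepsilon>0$, put
\[
 \rho(Je)=\varepsilon^i\rho(Ji),\qquad i=\min([N]\setminus J).
\]
Let $|I|=s-2$, and let $i<j<k$ be the three smallest elements of
$[N]\setminus I$. If $e\notin I$, then
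\[
 \rho_I(e,x)=\varepsilon^i\rho_I(i,x)\quad(x\ne i,e),
 \qquad
 \rho_I(e,i)=\varepsilon^j\rho_I(i,j).
\]
If $I=I'e$, then $\rho_I=\varepsilon^i\rho_{I'i}$ on pairs avoiding $i$, and
\[
 \rho_I(i,x)=\varepsilon^j\rho_{I'i}(j,x)\quad(x\ne i,j),
 \qquad
 \rho_I(i,j)=\varepsilon^k\rho_{I'i}(j,k).
\]
Up to a positive diagonal congruence, which preserves \eqref{eq:ptolemy},
each new kernel is thus an old one in which a point has been doubled, with
value $O(\varepsilon)$ between the two copies. For a quadruple containing
both copies, two of the three products in \eqref{eq:ptolemy} are equal and
independent of $\varepsilon$, and the third is $O(\varepsilon)$. The
extension is therefore admissible for small $\varepsilon$.
Theorem~\ref{thm:main}, including the three cases quoted there, completes
the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHKL}
M.~Baker, J.~Huh, M.~Kummer, and O.~Lorscheid,
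\emph{Lorentzian polynomials and matroids over triangular hyperfields 2:
Analytic aspects}, arXiv:2607.15375 (2026).

\bibitem{Blumenthal}
L.~M. Blumenthal,
\emph{Theory and applications of distance geometry},
Clarendon Press, Oxford, 1953.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh,
\emph{Lorentzian polynomials},
Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{DM}
M.~Deza and H.~Maehara,
\emph{Metric transforms and Euclidean embeddings},
Trans. Amer. Math. Soc. \textbf{317} (1990), 661--671.

\bibitem{Ercan}
E.~Ercan,
\emph{Ptolemaic negative type and the values $q(6)$ and $q(7)$},
arXiv:2608.20606 (2026).

\bibitem{Sanchez}
S.~S\'anchez,
\emph{On the supremal $p$-negative type of a finite metric space},
arXiv:1108.0451 (2011).

\bibitem{Schoenberg}
I.~J. Schoenberg,
\emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{Sinkhorn}
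R.~Sinkhorn,
\emph{Diagonal equivalence to matrices with prescribed row and column sums},
Amer. Math. Monthly \textbf{74} (1967), 402--405.

\end{thebibliography}

\end{document}
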